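# A short proof of the Gorshkov–Staroletov theorem on prime graphs of alternating and symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorshkov and Staroletov proved that a finite group with the prime graph of $A_n$ or $S_n$, $n\ge 19$, has a quotient $A_t$ or $S_t$, where $t$ is at least the largest prime not exceeding $n$. We give a shorter proof under a slightly weaker hypothesis. It uses no lists of simple groups with small prime divisors, no coclique or prime gap tables, and no modular characters.

## 1. Introduction

All groups are finite. Let $\pi(G)$ be the set of prime divisors of $|G|$. In the *prime graph* $\Gamma(G)$, distinct primes $r,s\in\pi(G)$ are adjacent, written $r\sim s$, if $G$ has an element of order $rs$.

**Theorem.** *Let $n\ge19$, and let $p$ be the largest prime not exceeding $n$. Suppose that $\pi(G)$ is the set of primes not exceeding $n$, and that*
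$$r\sim s\iff r+s\le n\qquad\text{for all distinct primes }7\le r,s\le n.\tag{$*$}$$
*Then $G$ has a normal subgroup $K$ with $A_t\le G/K\le S_t$ for some $t\ge p$. Moreover, $|K|$ is coprime to $p$ and is divisible by at most one prime greater than $n/2$.*

The hypothesis holds if $\Gamma(G)=\Gamma(A_n)$ or $\Gamma(G)=\Gamma(S_n)$. So this contains the main theorem of Gorshkov and Staroletov [GS].

**Previous work.** Vakula [Vak] found an alternating chief factor when $G$ has the same element orders as $A_n$, $n>21$. For prime graphs, the only proof I know is that of [GS]. It treats six ranges of $n$ and relies on:

- Zavarnitsine's list of the simple groups with prime divisors below 1000;
- the adjacency and coclique tables of Vasil'ev and Vdovin;
- lemmas on classical groups from [V2] and [St];
- a table of prime gaps, and a computation over $1000\le n\le15000$;
- the ordinary and 7-modular character tables of $\Omega_8^-(2)$.

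**What is new.** The proof below needs none of these. The main task is to exclude a composition factor of Lie type over $\mathbb F_q$, and three observations shorten it.

1. Modulo a *safe prime* $r=2\ell+1$, with $\ell$ prime, the order of $q$ is $1$, $2$, $\ell$ or $2\ell$. One safe prime in $[n/2,n]$ therefore forces an impossibly large rank. Fifteen safe primes cover all $n\le10^5$.
2. For $n\le58$, an elementary fact about $q^4+1$ and seven factorizations replace the lists of simple groups.
3. The hardest single group, ${}^2E_6(2)$, falls to the same coprime action lemma that handles the generic case.

Several ideas are retained from earlier work, and are proved here in the form needed. These are the reduction to an almost simple quotient [V1, GS], the treatment of an alternating socle [GS], the use of Hall–Higman theory on unipotent subgroups [V2, GS], and the final comparison of four primes [St, GS]. Like [GS], we use the classification of finite simple groups and explicit estimates for primes.

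## 2. Quoted results

We use elementary coprime action, the orders of the simple groups and of their outer automorphism groups, and some standard subgroups, cited where they occur. We also use the following.

**(Z)** [Z] If $a\ge2$, $k\ge3$ and $k\ne6$, there is a prime modulo which $a$ has order $k$. Such a prime is $\equiv1\pmod k$.

**(P1)** [RS, Corollaries 1 and 3] For $x>1$ there are fewer than $1.26x/\ln x$ primes up to $x$. For $x\ge20.5$ there are more than $3x/(5\ln x)$ primes in $(x,2x]$.

**(P2)** There is a prime in $(x,6x/5]$ for $x\ge25$ [N], and a prime in $(x,x+x/\ln^3x]$ for $x\ge89693$ [D, Proposition 5.4].

**(T)** [T] A group with a fixed-point-free automorphism of prime order is nilpotent.

**(HH)** (Hall–Higman, Shult; see [A, §36].) Let $r,s,v$ be distinct primes with $s$ odd, and let $V$ be a finite vector space over $\mathbb F_r$. Suppose that $g\in GL(V)$ has order $s$, fixes no nonzero vector, and normalizes a $v$-subgroup $T$ of $GL(V)$. Then $g$ centralizes $T$, except possibly when $T$ is nonabelian, $v=2$ and $s$ is a Fermat prime.

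## 3. Reduction to a simple group

Let $G$ satisfy the hypothesis of the Theorem. Adjacency always refers to $\Gamma(G)$. Note that $r\sim s$ whenever a section of $G$ has an element of order $rs$.

Let $\rho$ be the set of primes in $[n/2,n]$, with $13$ added if $n\in\{27,28\}$. Its members are at least $11$ and are pairwise nonadjacent. By (P1) for $n\ge72$, and by inspection for smaller $n$,
$$|\rho|\ge4,\qquad |\rho|\ge7\ \text{ if } n\ge59,\qquad |\rho|\ge8\ \text{ if } n\ge257.\tag{1}$$

Choose $K$ maximal among the normal subgroups of $G$ whose order is divisible by at most one prime of $\rho$.

**Lemma 1.** *We have $S\le G/K\le\operatorname{Aut}S$ for a nonabelian simple group $S$, and no prime of $\rho$ divides $|\operatorname{Out}S|$. Hence $\rho\subseteq\pi(K)\cup\pi(S)$, and at most one prime of $\rho$ lies outside $\pi(S)$.*

*Proof.* Let $S=M/K$ be a minimal normal subgroup of $G/K$. Suppose that at most one prime of $\rho$ divides $|S|$. By the maximality of $K$, we have $\pi(M)\cap\rho=\{r,s\}$, where $r\ne s$, $r$ divides $|K|$ and $s$ divides $|S|$.

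Take $g\in G$ whose order is a third prime of $\rho$. It acts coprimely on $M$. So it normalizes a Sylow $r$-subgroup $R$ of $K$ and a Sylow $s$-subgroup $Q$ of $N_M(R)$. The Frattini argument gives $Q\ne1$. Since $g$ is fixed-point-free on $RQ$, this group is nilpotent by (T). Thus $r\sim s$, a contradiction.

So two nonadjacent primes of $\rho$ divide $|S|$. As $S$ is a direct power of a simple group, it is nonabelian simple. For the same reason, no prime of $\rho$ divides $|C_{G/K}(S)|$. This centralizer is therefore trivial, by the maximality of $K$.

Suppose that $u\in\rho$ divides $|\operatorname{Out}S|$. Then $S$ is of Lie type over a field of order $q=v^f$, with $v$ prime. Either $u\mid f$, or $S$ is $PSL_m(q)$ or $PSU_m(q)$ with $u\mid m$. Applying (Z) to $(v,u)$, $(q,u)$ or $(q,2u)$ respectively gives a prime in $\pi(S)$ that is $\equiv1\pmod{2u}$. This prime exceeds $n$ (for $u=13$ it is at least $53$), a contradiction. ∎

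**Lemma 2.** *Let $r\in\pi(K)$ and $s\in\pi(S)$ be distinct nonadjacent primes, with $s$ odd.*

*(a) The Sylow $s$-subgroups of $S$ are cyclic.*

*(b) Suppose that $s\nmid|K|$, and that $x\in S$ of order $s$ normalizes a $v$-subgroup $U$ of $S$, for a prime $v\ne r,s$. Then $x$ centralizes the derived subgroup $[U,x]'$. It centralizes $U$ itself, unless $v=2$ and $s$ is a Fermat prime.*

*Proof.* Let $R$ be a Sylow $r$-subgroup of $K$ and put $N=N_G(R)$, so that $NK=G$.

(a) A Sylow $s$-subgroup of $N$ acts on $R$ as a Frobenius complement, so it is cyclic. It maps onto a Sylow $s$-subgroup of $G/K$.

(b) The normal subgroup $C_G(R)K/K$ of $G/K$ has order prime to $s$, so it does not contain $S$. Hence $C_G(R)\le K$.

Lift $x$ to an element $g\in N$ of order $s$. The preimage of $U$ in $N$ has order prime to $s$. So it has a $g$-invariant Sylow $v$-subgroup $T$, which maps onto $U$. Put $V=R/\Phi(R)$. By coprime action, $C_V(g)=0$ and $C_T(V)=C_T(R)\le K$. Thus $U$ is a quotient of $\overline T=T/C_T(V)\le GL(V)$, and it suffices to prove both assertions for $g$ acting on $\overline T$. The second is (HH).

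For the first, put $P=[\overline T,g]$, so that $P=[P,g]$. By (HH), every characteristic abelian subgroup of $P$ is centralized by $g$, and hence by $[P,g]=P$. If $P$ had class $c\ge3$, the term $\gamma_{c-1}(P)$ of its lower central series would be characteristic, abelian and noncentral. So $P$ has class at most $2$. Then $P'$ is abelian, and $g$ centralizes it. ∎

## 4. Alternating and sporadic groups

**Suppose that $S=A_t$.** Then $t\ge11$, so $\operatorname{Aut}S=S_t$. If $p\nmid|K|$, then $p\in\pi(S)$ by Lemma 1, and the Theorem holds.

Assume that $p$ divides $|K|$. Then $t\ge p'$, where $p'$ is the prime preceding $p$. There is a prime $s\ge7$ with $n-p<s\le p'/2$. For $n\le35$, take $s=7$. For $n\ge36$, (P2) gives $p>5n/6$ and $p'>25n/36$, and Bertrand's postulate supplies $s\in(n/6,n/3]$. Now $s\not\sim p$, but $A_t$ contains $C_s\times C_s$. This contradicts Lemma 2(a).

**Suppose that $S$ is sporadic or the Tits group.** No prime of $\pi(S)$ exceeds $n$, and $\pi(S)$ omits at most one prime of $\rho$. The group orders [At] leave three possibilities:

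- $Fi_{23}$, with $23\le n\le28$, omitting $19$;
- $Fi_{24}'$, with $n=29$ or $30$, omitting $19$;
- $J_4$, with $43\le n\le46$, omitting $41$.

The omitted prime $r$ divides $|K|$. Since $23\in\rho$, we have $23\nmid|K|$ and $23\not\sim r$. But each of these groups has a subgroup $2^{11}.M_{23}$, in which an element of order $23$ acts nontrivially on $2^{11}$ [At]. This contradicts Lemma 2(b).

## 5. Groups of Lie type

It remains to derive a contradiction when $S$ is of Lie type over $\mathbb F_q$, where $q=v^f$ and $v$ is prime. Write the order formula of $S$ in terms of cyclotomic polynomials:
$$|S|=\frac1d\,q^{h}\prod_{e\in E}\Phi_e(q)^{a_e},\qquad a_e\ge1.$$
Here $d$ divides both $q^2-1$ and $|\operatorname{Out}S|$, and $|\operatorname{Out}S|$ divides $6df$. For a prime $r\ne v$, let $e(r)$ be the order of $q$ modulo $r$. The following facts are read from the order formulas [At].

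**(O1)** A prime $r>3$ with $r\ne v$ divides $|S|$ if and only if $e(r)\in E$.

**(O2)** If $S$ is exceptional, then $E\subseteq\{1,\dots,10,12,14,15,18,20,24,30\}$.

**(O3)** Let $S$ be classical. Let $m$ be its dimension if it is linear or unitary, and otherwise let its dimension be $2m$ or $2m+1$. Put $\varepsilon=-1$ if $S$ is unitary and $\varepsilon=1$ otherwise. Then every $e\in E$ divides $2j$ for some $j\le m$. Also, $\Phi_j(\varepsilon q)$ occurs in the order formula, up to sign, for every $j<m$.

### Step 1. If $n\le58$, then $v\ge5$ and $8\notin E$.

Consider the prime factorizations
$$\Phi_{11}(2)=23\cdot89,\qquad\Phi_{28}(2)=29\cdot113,\qquad\Phi_{36}(2)=37\cdot109,$$
$$\Phi_{16}(3)=2\cdot17\cdot193,\quad\Phi_{18}(3)=19\cdot37,\quad\Phi_{28}(3)=29\cdot16493,\quad\Phi_{30}(3)=31\cdot271.$$
For each of these numbers $\Phi_k(v)$, the order of $v$ is $k$ modulo both odd prime factors. By (O1), the smaller one cannot divide $|S|$ if the larger exceeds $n$.

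*Characteristic 3.* Here $\pi(S)$ omits $17,19\in\rho$ if $n\le30$, and omits $29,31\in\rho$ if $n\ge31$. This contradicts Lemma 1.

*Characteristic 2.* The pairs $23,29$ and $29,37$ exclude $29\le n\le58$ in the same way. So $n\le28$, and $23\notin\pi(S)$. The orders of $2$ modulo $5,7,11,13,17,19$ are $4,3,10,12,8,18$. Put
$$D=\{k: k/\gcd(k,f)\in E\}.$$
By (Z) and (O1), $D\subseteq\{1,2,3,4,6,8,10,12,18\}$. By Lemma 1, $D$ contains at least three of $8,10,12,18$.

If $k\in D$, then $\operatorname{lcm}(k,f)\in D$. So $f$ divides those three numbers, and $f\le2$. If $f=2$, then $10\in D$ implies $5\in D$, and $18\in D$ implies $9\in D$. Hence $f=1$ and $E=D$. A classical group with $12$ or $18$ in $E$ also has $5$ or $14$ in $E$, so $S$ is exceptional. Since $E$ contains $10$ or $18$ but not $5$, we get $S={}^2E_6(2)$.

We use the following properties of this group ([At]; see also [W, §§2, 4]). It has $|\operatorname{Out}S|=6$, noncyclic Sylow 7-subgroups, and no element of order $77$. An element $x$ of order $17$ has centralizer $\langle x\rangle$ and lies in a parabolic subgroup $2^{8+16}{:}\Omega_8^-(2)$, whose radical $U=2^{8+16}$ is nonabelian. Thus $[U,x]=U$, and $x$ does not centralize $U'$.

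We have $17\nmid|K|$. For $n\ge23$ this holds because $23$ divides $|K|$, and for $n\le22$ it follows from Lemma 2(a) with $s=7$. By Lemma 2(b), every odd prime dividing $|K|$ is therefore adjacent to $17$. Hence $n\le22$, and neither $7$ nor $11$ divides $|K|$. Now $7\sim11$ gives an element of order $77$ in $S$, a contradiction.

*Characteristic at least 5.* Suppose that $8\in E$. The odd prime divisors of $q^4+1$ lie in $\pi(S)$ and are $\equiv1\pmod8$, so
$$q^4+1=2\cdot17^a\,41^b.$$
Reduction modulo $3$ shows that $a+b$ is even. If $v\ne5$, reduction modulo $5$ shows that $a$ is even. If $v=5$, then $b=0$, because $5^{20}\equiv1\pmod{41}$. In either case $q^4+1=2z^2$ for an integer $z$, and
$$z^4-q^4=\left(\frac{q^4-1}2\right)^2.$$
This contradicts Fermat's theorem that a difference of two positive fourth powers is never a nonzero square. ∎

### Step 2. No prime of $\rho$ divides $|K|\,q(q^2-1)$.

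First, $S$ is not a Suzuki or Ree group. For such a group, Step 1 and (1) would give $|\rho\cap\pi(S)|\ge6$. But every prime greater than $3$ in $\pi(S)$ divides the order of one of at most five abelian subgroups. These are the maximal tori of the following orders:

- $q-1$ and $q\pm\sqrt{2q}+1$ in ${}^2B_2(q)$;
- $q\pm1$ and $q\pm\sqrt{3q}+1$ in ${}^2G_2(q)$;
- $q^2\pm1$, $q^2-q+1$ and $q^2+q+1\pm\sqrt{2q}\,(q+1)$ in ${}^2F_4(q)$.

So two primes of $\rho$ would be adjacent.

In every other type, the simply connected group has a torus of order divisible by $\Phi_e(q)$, for each $e\in E$ [MT, §25]. No prime of $\rho$ divides $d$, so
$$\text{the primes }s\in\rho\cap\pi(S),\ s\ne v,\text{ have distinct values }e(s).\tag{2}$$

Next, $S$ has a subgroup $A\cong SL_2(q)$ or $PSL_2(q)$ commuting with a subgroup $H$ whose order, up to central factors, is that of the group in the second column below. The last column lists all $e\in E$ for which $\Phi_e(q)$ may be absent from the order formula of that group.

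| $S$ | $H$ | possibly absent $e$ |
|---|---|---|
| $PSL_m(q)$, $PSU_m(q)$ | $GL_{m-2}(q)$, $GU_{m-2}(q)$ | those of $\Phi_{m-1}(\varepsilon q)$, $\Phi_m(\varepsilon q)$ |
| $PSp_{2m}(q)$ | $Sp_{2m-2}(q)$ | $m,\ 2m$ |
| $\Omega_{2m+1}(q)$, $q$ odd, $m\ge3$ | $\Omega^-_{2m-2}(q)$ | $m^*,\ 2m$ |
| $P\Omega^+_{2m}(q)$, $m\ge4$ | $\Omega_{2m-3}(q)$ | $m^*,\ 2m-2$ |
| $P\Omega^-_{2m}(q)$, $m\ge4$ | $\Omega_{2m-3}(q)$ | $m-1,\ 2m-2,\ 2m$ |
| $G_2(q)$ | $SL_2(q)$ | $3,6$ |
| ${}^3D_4(q)$ | $SL_2(q^3)$ | $12$ |
| $F_4(q)$ | $Sp_6(q)$ | $8,12$ |
| $E_6(q)$ | $SL_6(q)$ | $8,9,12$ |
| ${}^2E_6(q)$ | $SU_6(q)$ | $8,12,18$ |
| $E_7(q)$ | $\Omega^+_{12}(q)$ | $7,9,12,14,18$ |
| $E_8(q)$ | $E_7(q)$ | $15,20,24,30$ |

Here $m^*$ is the odd one of $m-1$ and $m$. In the classical groups, $A$ acts on a summand of dimension $2$ of the natural module, or of dimension $3$ in the orthogonal case. For orthogonal groups with $q$ even, use $Sp_2(q)\times Sp_{2m-4}(q)\le Sp_{2m-2}(q)\le\Omega^\pm_{2m}(q)$. In the exceptional groups, $A$ is a long root $SL_2(q)$; see [LSS, Table 5.1].

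Call a prime $s\in\rho\cap\pi(S)$, $s\ne v$, *bad* if $e(s)$ is in the last column, or if $v=2$ and $s$ is a Fermat prime. Call it *good* otherwise. The set $\rho$ contains at most one Fermat prime, and none if $59\le n\le256$. Every row with more than two entries has $8\in E$. So by (2) and Step 1, the number of bad primes is at most $2$ for $n\le58$, at most $5$ for $59\le n\le256$, and at most $6$ in general. By (1),
$$\text{there are at most }|\rho|-2\text{ bad primes.}\tag{3}$$

**Lemma 3.** *A good prime $s$ not dividing $|K|$ is adjacent to every other prime divisor of $|K|\,q(q^2-1)$.*

*Proof.* An element $x\in H$ of order $s$ centralizes $A$. This settles the divisors of $q(q^2-1)$. Let $Y$ be a Sylow $v$-subgroup of $A$. By the Borel–Tits theorem [GLS, §3.1], $U=O_v(N_S(Y))$ contains its centralizer in $N_S(Y)$. So $x$ normalizes $U$ without centralizing it. Lemma 2(b) now settles the primes $r\ne v$ dividing $|K|$. ∎

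To finish Step 2, suppose that some $r\in\rho$ divides $|K|\,q(q^2-1)$. Choose $r$ dividing $|K|$ if possible, and failing that, equal to $v$ if possible. The other primes of $\rho$ then divide $|S|$ but not $|K|$.

Suppose that one of these other primes is $v$. Then $r$ divides $|K|$, so $S$ has cyclic Sylow $v$-subgroups by Lemma 2(a). Hence $S=PSL_2(v)$. By (2), two further primes of $\rho$ divide $(v-1)/2$ and $(v+1)/2$ respectively. Their sum is at most $v\le n$, which is impossible.

So none of the other primes is $v$. By Lemma 3, all $|\rho|-1$ of them are bad, contrary to (3). ∎

In particular, $\rho\subseteq\pi(S)$, and the numbers $e(s)$, $s\in\rho$, are distinct members of $E$, each at least $3$.

### Step 3. The case $n\le10^5$.

The following are safe primes:
$$11,\ 23,\ 47,\ 83,\ 167,\ 179,\ 359,\ 719,\ 1439,\ 2879,\ 5639,\ 11279,\ 21179,\ 42359,\ 84719.$$
For each term $r$, the number $(r-1)/2$ is either the preceding term or one of the primes $5,41,89,2819,10589$.

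Let $r=2\ell+1$ be the largest term not exceeding $n$. Each term is at most one more than twice its predecessor, so $n\le2r$ and $r\in\rho$. By Step 2, $e(r)\in\{\ell,2\ell\}$, and $e(r)\in E$.

Suppose that $n\le22$. Then $E$ contains $5$ or $10$. It does not contain $8$, by Step 1, nor $7$ or $14$, by (Z). So $S$ is linear or unitary with $m=5$ or $6$. The four primes of $\rho$ have distinct values $e\ge3$, so $m=6$ and two of these values are $3$ and $6$. The two corresponding primes divide $(q^6-1)/(q-\varepsilon)$, the order of a torus of $SL_6(q)$ or $SU_6(q)$. They are therefore adjacent, a contradiction.

So $\ell\ge11$. By (O2) and (O3), $S$ is classical with $m\ge\ell$. Then $8\in E$, so $n\ge59$ by Step 1, and $\ell\ge23$. Now $E$ contains $19$ or $38$. The least prime $\equiv1\pmod{19}$ is $191$, so (Z) gives $n\ge191$ and $\ell\ge89$.

Finally, $|E|\ge m-1\ge\ell-1$ by (O3). So (Z) gives at least $\ell-4$ primes in $\pi(S)$, all at most $2r$. By (P1),
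$$\ell-4<\frac{1.26\cdot2r}{\ln358}<0.43\,(2\ell+1).$$
This gives $\ell<32$, a contradiction. ∎

### Step 4. The case $n>10^5$.

Put $y=n/\ln n>8000$. By Step 2 and (P1), $|E|\ge|\rho|>0.3y$. By (O2) and (O3), $S$ is classical with $m>0.15y$. In particular, there are at most four bad primes.

Put $\delta=n/\ln^3n<y/100$. By (P2), the interval $(x,x+\delta]$ contains a prime whenever $89693\le x\le n$. So $(n-5\delta,n]$ contains five primes, and one of them, $s$, is good. By Step 2, Lemma 3 and $(*)$, every prime $r\ge7$ dividing $|K|$ satisfies
$$r\le n-s<5\delta<m/2.\tag{4}$$

Choose distinct odd integers $i,j\in(m/4,m/3)$. For $k\in\{i,j,3i,3j\}$, use (Z) to choose a prime $r_k$ modulo which $v$ has order $kf$, or $2kf$ if $S$ is unitary. Then $\varepsilon q$ has order $k$ modulo $r_k$. We have $r_k>2k>m/2$, $r_k>f$ and $r_k\nmid q^2-1$. With (4), this shows that $r_k$ divides neither $|K|$ nor $|\operatorname{Out}S|$.

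Since $3i<m$, the group $S$ contains a central quotient of $SL_{3i}(q)$, or of $SU_{3i}(q)$ in the unitary case. That group has a torus of order $(q^{3i}-\varepsilon)/(q-\varepsilon)$, which is divisible by $r_ir_{3i}$. So $r_i\sim r_{3i}$, and likewise $r_j\sim r_{3j}$. By $(*)$,
$$(r_i+r_{3j})+(r_j+r_{3i})=(r_i+r_{3i})+(r_j+r_{3j})\le2n.$$
By symmetry we may assume that $r_i+r_{3j}\le n$. Then $G$ has an element of order $r_ir_{3j}$, and hence so does $S$.

This element lies in a maximal torus. The order of that torus divides a product $\prod_a(q^{m_a}\pm1)$ with $\sum_a m_a=m$ [MT, §25]. If $r_k$ divides $q^{m_a}\pm1$, then $k$ divides $2m_a$, and hence $m_a$. Thus $i\mid m_a$ and $3j\mid m_b$ for some $a$ and $b$.

Since $i+3j>m$, we have $a=b$. Since $6j>m$, we have $m_b=3j$. So $i$ divides $3j$. But $9/4<3j/i<4$, which forces $i=j$, a contradiction. ∎

Hence $S$ is not of Lie type. By Section 4, the Theorem is proved. ∎
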